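\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title[Small fractional parts of pseudo-polynomials]{Small fractional parts of pseudo-polynomials and an absolute exponent for almost all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
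\keywords{Diophantine inequalities, Heilbronn set, Piatetski-Shapiro sequence, exponential sums, diminishing ranges}

\begin{document}

\begin{abstract}
Let $f$ be a pseudo-polynomial of degree $\theta$, for instance $f(x)=x^c+x^k$. Madritsch and Tichy proved that $\min_{p\le N}\|\xi\fl{f(p)}\|\ll N^{-\eta}$ for some $\eta=\eta(f)>0$. We show that for almost every degree $\theta>2$ one may take $\eta=1/33$, uniformly in $\xi$. For every $f$ we obtain $\eta=1/(8(\theta+3)^2)$, which improves two theorems of Minelli. Over the integers we obtain exponents which tend to the optimal value $1$ as $\theta\to1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\|\cdot\|$ be the distance to the nearest integer. For each real $\xi$, Dirichlet's box principle produces a positive integer $n\le N$ with $\|\xi n\|<1/N$. Vinogradov \cite{Vin} showed that a bound $N^{-\eta}$ survives when $n$ is replaced by $n^k$. For squares Heilbronn \cite{Hei} reached every $\eta<1/2$ and Zaharescu \cite{Zah} every $\eta<4/7$, and for large $k$ Wooley \cite{W1} obtained an exponent of order $1/(k\log k)$. For general real polynomials without constant term the exponents of Baker \cite{B2} and Hu \cite{Hu} have order $k^{-2}$.

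Madritsch and Tichy took up this problem for the integer parts of pseudo-polynomials, that is, of sums of real powers (see Definition \ref{def:pp}). Throughout, $p$ denotes a prime.

\begin{thm}[Madritsch and Tichy \cite{MT}]\label{thm:MT}
To each pseudo-polynomial $f$ there corresponds an $\eta>0$ such that, for all real $\xi$,
\[\min_{n\le N}\|\xi\fl{f(n)}\|\ll_f N^{-\eta}\quad\text{and}\quad
\min_{p\le N}\|\xi\fl{f(p)}\|\ll_f N^{-\eta}.\]
\end{thm}

Their exponents decay exponentially with the degree. By means of Heath-Brown's derivative test, Minelli obtained the following improvement.

\begin{thm}[Minelli \cite{M1,M2}]\label{thm:Min}
Let $\theta=\deg f$.
\begin{enumerate}
\item If $\theta>3$ is not an integer, then Theorem \ref{thm:MT} holds for all $\eta<1/(24\theta^2+36\theta+30)$.
\item Suppose that $\theta=k\ge12$ is an integer, that each of $x,\dots,x^k$ occurs in $f$, and that $f$ has a non-integral exponent larger than $4$. Then Theorem \ref{thm:MT} holds with an explicit $\eta$ satisfying $k^{-4}\ll\eta<1/(12k(k-1)^2)$.
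\end{enumerate}
\end{thm}

All these exponents tend to zero as the degree grows. Our main purpose is to show that for almost all degrees there is no decay at all. We also improve both parts of Theorem \ref{thm:Min}, without any hypothesis on $f$.

The results are stated in Section \ref{sec:results}. Section \ref{sec:floor} reduces them to exponential sums, which are estimated in Sections \ref{sec:nonint} and \ref{sec:int}. Section \ref{sec:all} contains the proofs for a given pseudo-polynomial. Section \ref{sec:ae} treats almost all degrees and can be read directly after Section \ref{sec:floor}.

We write $e(x)=e^{2\pi ix}$, and $n\sim X$ means $X/2<n\le X$. The number $\eps>0$ is always sufficiently small. Implied constants may depend on $f$ and $\eps$, but never on $\xi$.

\section{Admissible exponents and statement of results}\label{sec:results}

\begin{defi}\label{def:pp}
A \emph{pseudo-polynomial} is a function $f(x)=\alpha_1x^{\theta_1}+\dots+\alpha_dx^{\theta_d}$ with positive coefficients whose exponents $1\le\theta_1<\dots<\theta_d$ are not all integers. Its degree is $\theta_d$.
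\end{defi}

As in \cite{MT}, we measure the Heilbronn property of a set $\mathcal H$ of non-zero integers by
\[\gamma(\mathcal H)=\sup_{\xi\in\R}\inf_{h\in\mathcal H}\|\xi h\|.\]

\begin{defi}
Let $\cA\subset\N$. We call $\eta$ \emph{admissible} for $(f,\cA)$ if for all large $N$
\[\gamma\bigl(\{\fl{f(n)}\colon n\in\cA,\ n\le N\}\setminus\{0\}\bigr)\ll_{f,\cA}N^{-\eta}.\]
\end{defi}

For $h\ne0$ the set of $\xi\in[0,1]$ with $\|\xi h\|\le\delta$ has measure at most $2\delta$. Hence $\gamma(\mathcal H)\ge1/(2\#\mathcal H)$, and no admissible exponent exceeds $1$. Our main result is the following.

\begin{thm}\label{thm:ae}
Let $\alpha>0$, and let $g$ be a finite, possibly empty, sum of terms $\alpha_jx^{\theta_j}$ with $\alpha_j>0$ and $\theta_j\ge1$. Let $\cA\subset\N$ satisfy $\#\{n\in\cA\colon n\sim X\}=X^{1-o(1)}$. Then for almost every $c>\max(2,\deg g)$ the exponent $1/33$ is admissible for $(\alpha x^c+g(x),\cA)$.
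\end{thm}

The exceptional null set does not depend on $\xi$. In particular, $\cA$ may be the set $\PP$ of primes.

\begin{cor}
For almost every $c>2$ and all positive integers $k<c$ we have, uniformly in $\xi\in\R$,
\[\min_{p\le N}\|\xi\fl{p^c}\|\ll_cN^{-1/33}\quad\text{and}\quad
\min_{p\le N}\|\xi\fl{p^c+p^k}\|\ll_cN^{-1/33}.\]
\end{cor}

The next theorem has no exceptions.

\begin{thm}\label{thm:all}
Let $f$ be any pseudo-polynomial and $\theta=\deg f$. Then $1/(8(\theta+3)^2)$ is admissible for $(f,\PP)$. For $(f,\N)$ the following exponent is admissible:
\[\frac1{(\lceil\theta\rceil+1)^2}\quad\text{if }\theta\notin\Z,\qquad
\frac3{8(\theta+3)^2}\quad\text{if }\theta\in\Z.\]
\end{thm}

\begin{rem}
The exponent for primes is larger than that of Theorem \ref{thm:Min} whenever the latter applies. In case (1) the ratio tends to $3$. In case (2) we gain a factor $\gg k$, and the three hypotheses are removed. For $f(x)=x^c+x^k$ explicit exponents are stated in \cite{MT}. Theorem \ref{thm:all} exceeds all of them once $\theta>7$, but not for all smaller degrees.
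\end{rem}

Finally, for degrees close to $1$ we approach the limit imposed by the box principle.

\begin{thm}\label{thm:near}
Let $j\ge3$ be an integer and let $f$ be a pseudo-polynomial of degree $\theta\le1+1/(j^2(j+1))$. Then $1-2/j$ is admissible for $(f,\N)$. Thus the supremum of the admissible exponents is $1-O((\theta-1)^{1/3})$.
\end{thm}

\section{Removing the floor function}\label{sec:floor}

We begin with a classical lower bound.

\begin{lem}[{\cite[Theorem 2.2]{B1}}]\label{lem:baker}
Let $M\in\N$, let $x_r$ be finitely many reals with $\|x_r\|\ge1/M$, and let $d_r\ge0$. Then
\[\sum_{m=1}^M\Bigl|\sum_rd_re(mx_r)\Bigr|\ge\frac16\sum_rd_r.\]
\end{lem}

The cited theorem has $d_r=1$. Repetition of points gives rational weights, and continuity gives the general case. The next lemma removes the floor function at the cost of a factor $M^\eps$ only.

\begin{lem}\label{lem:floor}
Let $M\ge M_0(\eps)$ be an integer and let $S(\beta)=\sum_rc_re(\beta y_r)$ be a finite sum with $y_r\in\R$, $c_r\ge0$ and $\sum c_r=1$.
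\begin{enumerate}
\item If $\|\xi\fl{y_r}\|\ge1/M$ for all $r$, then $\sum|S(m\xi+h)|\ge1/7$. Here the sum runs over the integer pairs $(m,h)\ne(0,0)$ with $0\le m\le M$ and $|m\xi+h|\le M^\eps$.
\item If $q\le4M$ divides none of the $\fl{y_r}$, then $\sum_{0<|j|\le qM^\eps}|S(j/q)|\ge1/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a smooth $w\ge0$ with support in $(0,1)$ and integral $1$, and put $d_r=c_rw(\{y_r\})$. Poisson summation, applied to $\sum_{l\in\Z}w(y_r-l)e(tl)$, gives
\begin{equation}\label{eq:poisson}
\sum_rd_re(t\fl{y_r})=\sum_{h\in\Z}\widehat w(t+h)S(t+h)\qquad(t\in\R).
\end{equation}
We have $|\widehat w|\le\widehat w(0)=1$, and the terms with $|t+h|>M^\eps$ contribute $O(M^{-2})$.

Let $\Sigma_0$ and $\Sigma_1$ be the parts of the sum in (1) with $m=0$ and $m\ge1$. The choice $t=0$ shows that $\sum d_r\ge1-\Sigma_0-O(1/M)$. The choices $t=m\xi$ and Lemma \ref{lem:baker} show that $\Sigma_1\ge\frac16\sum d_r-O(1/M)$. This proves (1). For (2) we add \eqref{eq:poisson} over $t=0,1/q,\dots,(q-1)/q$ and obtain $\sum_{j\in\Z}\widehat w(j/q)S(j/q)=0$. The term $j=0$ equals $1$, and (2) follows.
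\end{proof}

Given $\xi$ and $M$, we always use Dirichlet's theorem to write
\begin{equation}\label{eq:dir}
\xi=\frac aq+\lambda,\qquad(a,q)=1,\quad 1\le q\le4M,\quad|\lambda|\le\frac1{4qM}.
\end{equation}
Then
\begin{equation}\label{eq:freq}
m\xi+h=\frac jq+m\lambda\qquad\text{with}\quad j=ma+hq.
\end{equation}
As in \cite{MT}, very small values of $\lambda$ are handled by finding a multiple of $q$ in the sequence.

\begin{prop}\label{prop:transfer}
Let $\theta=\deg f$ and $0<\tau,\kappa\le1/2$. Suppose that for all large $X$ there are weights $c_n\ge0$ of sum $1$ such that, for every small $\eps$,
\[\sum_{n\in\cA,\ n\sim X}c_ne(\beta f(n))\ll X^{-\tau+\eps}\qquad(X^{\kappa-\theta}\le|\beta|\le X^\eps).\]
Then every $\eta>0$ with $\theta(1-\eta/\tau)>\kappa+\eta$ is admissible for $(f,\cA)$.
\end{prop}

\begin{proof}
Put $M=\fl{N^\eta}$ and note that $\eta<\tau$. First let $|\lambda|\ge N^{\kappa-\theta}$. By \eqref{eq:freq}, each of the $O(M^{1+\eps})$ frequencies in Lemma \ref{lem:floor}(1) has modulus at least $\min(|\lambda|,1/(8M))\ge N^{\kappa-\theta}$. With $X=N$ the sum there is $o(1)$. Hence $\|\xi\fl{f(n)}\|<1/M$ for some $n\in\cA$ with $n\sim N$.

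Now let $|\lambda|<N^{\kappa-\theta}$. Take $X=N^\zeta$ with $\eta/\tau<\zeta<1-(\kappa+\eta)/\theta$. Since $M\le X^{\eta/\zeta}$ and $\eta/\zeta<\tau$, the sum in Lemma \ref{lem:floor}(2) is $o(1)$. So $q$ divides $\fl{f(n)}$ for some $n\in\cA$ with $n\sim X$, and $\|\xi\fl{f(n)}\|\le|\lambda|f(X)\ll N^{-\eta}$.
\end{proof}

\section{Exponential sum estimates for the case $\theta\notin\Z$}\label{sec:nonint}

In this section and the next, $I$ denotes a subinterval of $(A/2,A]$, and hypotheses on derivatives refer to the whole of $[A/2,A]$.

\begin{lem}[{\cite[Theorem 1]{HB2}}]\label{lem:HB}
Let $j\ge3$ and let $F$ be smooth with $|F^{(j)}|\asymp TA^{-j}$. Then
\[\sum_{x\in I}e(F(x))\ll A^{1+\eps}\Bigl((TA^{-j})^{\frac1{j(j-1)}}+A^{-\frac1{j(j-1)}}+T^{-\frac2{j^2(j-1)}}\Bigr).\]
In particular, the sum is $O(A^{1+\eps-1/(j(j-1))})$ if $A^{j/2}\le T\le A^{j-1}$.
\end{lem}

\begin{lem}\label{lem:der}
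Let $J\ge3$, $0<T\le A^{J-1}$ and $|F^{(j)}|\asymp TA^{-j}$ for $1\le j\le J$. Then
\[\sum_{x\in I}e(F(x))\ll A^{1+\eps}\bigl(A^{-\frac1{J(J-1)}}+T^{-1}\bigr).\]
\end{lem}

\begin{proof}
For $T\le A^{3/2}$ the first and second derivative tests \cite[Theorems 2.1 and 2.2]{GK} give $O(A/T+A^{3/4})$. Otherwise let $j$ be the least integer with $T\le A^{j-1}$. Then $3\le j\le J$ and $T\ge A^{j/2}$, so Lemma \ref{lem:HB} applies.
\end{proof}

For the primes we need a combinatorial decomposition. Here $d_s$ is the $s$-fold divisor function.

\begin{lem}[{\cite[Lemma 3]{HB1}}]\label{lem:decomp}
Let $3\le U<V<Z<X$ with $Z-\frac12\in\N$, $Z\ge4U^2$, $X\ge64Z^2U$ and $V^3\ge32X$. If $|\phi|\le1$ and $\phi$ vanishes outside $(X/2,X]$, then $\sum\Lambda(n)\phi(n)\ll1+S_1\log X+S_2\log^8X$, where
\[S_1=\max_{t}\sum_yd_3(y)\Bigl|\sum_{Z<x\le t}\phi(xy)\Bigr|,\qquad
S_2=\sup_{|b|\le d_3}\sum_xd_4(x)\Bigl|\sum_{U<y<V}b(y)\phi(xy)\Bigr|.\]
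\end{lem}

Until the end of Section \ref{sec:all} we put
\[\sigma=\frac1{8(\theta+2)^2}.\]
The following reduction is valid for every pseudo-polynomial.

\begin{lem}\label{lem:bilinear}
Let $X$ be large and $|\sum_{n\sim X}\Lambda(n)e(\beta f(n))|\ge X^{1-\sigma+\eps}$. Then there are $A,B,\delta$ with $AB\asymp X$ and
\[\textup{(I)}\ \ \delta=X^{-\sigma},\ A\gg X^{1/2-2\sigma}\qquad\text{or}\qquad
\textup{(II)}\ \ \delta=X^{-2\sigma},\ A\gg X^{2/3},\]
an integer $y_0\in[0,B]$, and a set $\cB$ of at least $\delta B$ integers $y\sim B$ with $|y-y_0|\ge\delta B$, such that for suitable intervals $I_y\subset(A/2,A]$
\begin{equation}\label{eq:large}
\Bigl|\sum_{x\in I_y}e\bigl(\beta f(xy)-\beta f(xy_0)\bigr)\Bigr|\ge\delta A\qquad(y\in\cB).
\end{equation}
Moreover, there is $\nu=\nu(\theta)>0$ such that the least integer $J$ with $A^{J-1}\ge X^{\theta+\eps}$ satisfies
\begin{equation}\label{eq:J}
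\theta+1\le J\ll1\qquad\text{and}\qquad A^{\nu-\frac1{J(J-1)}}\le\delta\le A^{-\nu}.
\end{equation}
\end{lem}

\begin{proof}
We apply Lemma \ref{lem:decomp} with $U=X^{3\sigma}$, $V=4X^{1/3}$ and $Z=X^{1/2-2\sigma}+O(1)$, and split into dyadic ranges $x\sim A$, $y\sim B$. If the term with $S_1$ dominates, the divisor bound gives case (I) with $y_0=0$. Otherwise Cauchy's inequality gives a range $X^{3\sigma}\le B\ll X^{1/3}$ and intervals $I_{y,y_0}$ with
\[\sum_{y,y_0\sim B}\Bigl|\sum_{x\in I_{y,y_0}}e\bigl(\beta f(xy)-\beta f(xy_0)\bigr)\Bigr|\ge X^{\eps}\delta AB^2,\qquad\delta=X^{-2\sigma}.\]
The pairs for which $|y-y_0|<\delta B$, or for which the inner sum is smaller than $\delta A$, contribute $O(\delta AB^2)$. Fixing a suitable $y_0$ we arrive at case (II).

The inequalities $\theta+1\le J\ll1$ and $\delta\le A^{-\nu}$ are clear. Write $A=X^u$. Since $J<(\theta+\eps)/u+2$, we have
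\[\frac u{J(J-1)}>\frac{u^3}{(\theta+\eps+3u/2)^2},\]
and the right side increases with $u$. In case (I) it is at least $(1-12\sigma)/(8(\theta+1)^2)>\sigma$. In case (II) it is at least $8/(27(\theta+2)^2)>2\sigma$. This proves \eqref{eq:J}.
\end{proof}

For each exponent $t$ of $f$, the coefficient of $(x/A)^t$ in the phase of \eqref{eq:large} has modulus
\begin{equation}\label{eq:coeff}
\asymp|\beta|X^t\,|y-y_0|/B.
\end{equation}
The next estimate is essentially that of Minelli \cite{M1}, who builds on Kumchev and Petrov \cite{KP}. We need it for smaller $\beta$.

\begin{prop}\label{prop:nonint}
If $\theta\notin\Z$ and $X^{2/5-\theta}\le|\beta|\le X^\eps$, then
$\sum_{n\sim X}\Lambda(n)e(\beta f(n))\ll X^{1-\sigma+\eps}$.
\end{prop}

\begin{proof}
Otherwise Lemma \ref{lem:bilinear} applies. Take any $y\in\cB$. By \eqref{eq:coeff} the phase in \eqref{eq:large} satisfies the hypotheses of Lemma \ref{lem:der} with $T=|\beta|X^\theta|y-y_0|/B$. In view of \eqref{eq:J} this gives $T\ll X^\eps/\delta$. Hence $|\beta|X^\theta\ll X^{4\sigma+\eps}$, a contradiction.
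\end{proof}

\section{Exponential sum estimates for the case $\theta\in\Z$}\label{sec:int}

Now $\theta=k\ge2$ is an integer. We write $\alpha$ for the leading coefficient of $f$ and $\vartheta\in(1,k)$ for its largest non-integral exponent. Derivatives of order above $k$ only see the non-polynomial part of the phase. When this part is small, the last term in Lemma \ref{lem:HB} is too weak, and we use an inverse theorem on short intervals instead.

\begin{lem}[{\cite[Theorem 4]{B2}}]\label{lem:inverse}
Let $K\ge3$ and $H\ge H_0(K,\eps)$. If
\[\Bigl|\sum_{n\le H}e(\mu_Kn^K+\dots+\mu_1n)\Bigr|\ge S>H^{1-\frac1{2K(K-1)}+\eps},\]
then there is a positive integer $q\le H^\eps(H/S)^K$ with $\|q\mu_j\|\le H^{-j+\eps}(H/S)^K$ for $1\le j\le K$.
\end{lem}

\begin{lem}\label{lem:perturb}
Let $J>k\ge2$ and $\nu>0$ be fixed and let $A$ be large. Let $P(x)=\mu x^k+\cdots$ be a real polynomial, and let $G$ be smooth with $|G^{(j)}|\asymp TA^{-j}$ for $k\le j\le J$, where $0<T\le A^{J-1}$. Suppose that
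\[\Bigl|\sum_{x\in I}e(P(x)+G(x))\Bigr|\ge\delta A,\qquad
\max\Bigl(A^{\nu-\frac1{J(J-1)}},A^{-\frac3{8(k+1)^2}}\Bigr)\le\delta\le A^{-\nu}.\]
Put $D=\delta^{-(k+2)^2}$. Then $T\le D$, and $\|q\mu\|\le DA^{-k}$ for some positive integer $q\le\delta^{-k-2}$.
\end{lem}

\begin{proof}
Write $K=k+1$. If $T>A^k$, then the least $j$ with $T\le A^{j-1}$ satisfies $k+2\le j\le J$ and $T\ge A^{j/2}$. Lemma \ref{lem:HB} then bounds the sum by $O(A^{1+\eps-1/(J(J-1))})$. If $A^{K/5}\le T\le A^k$, the same lemma with $j=K$ gives $O(A^{1+\eps-2/(5Kk)})$. Both bounds contradict the hypothesis. Therefore $T<A^{K/5}$, and
\[H:=A\max(T,1)^{-1/K}\ge A^{4/5},\qquad\delta\ge H^{-15/(32K^2)}.\]

We cut the integers of $I$ into $O(A/H)$ blocks $(x_0,x_0+\fl H]$, the last one possibly shorter. For $\gg\delta A/H$ of the blocks the sum has modulus $\gg\delta H$. On such a block we replace $P+G$ by its Taylor polynomial of degree $k$ at $x_0$. The remainder has derivative $O(TA^{-K}H^k)=O(1/H)$. By partial summation, the exponential sum of the Taylor polynomial over some initial segment of length $H'\le H$ is $\gg\delta H$. We regard it as a polynomial of degree at most $K$ and apply Lemma \ref{lem:inverse}. With $Q_0=A^{2\eps}\delta^{-K}\le A^{1/7}$, this yields $q\le Q_0$ such that
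\begin{equation}\label{eq:block}
\bigl\|q\bigl(\mu+G^{(k)}(x_0)/k!\bigr)\bigr\|\le Q_0H^{-k}.
\end{equation}

Suppose that $T>1$ and fix $q$. Both $qG^{(k)}(x_0)$ and $Q_0H^{-k}$ are $o(1)$, so the nearest integer in \eqref{eq:block} does not depend on $x_0$. The values of $G^{(k)}(x_0)$ for distinct blocks differ by $\gg TA^{-K}H=H^{-k}$. Thus \eqref{eq:block} holds for $O(Q_0/q)$ blocks. Summing over $q$ gives $\delta T^{1/K}\ll Q_0\log Q_0$. Whether or not $T>1$, we conclude that
\[Q_0\max(T,1)\ll A^{O(\eps)}\delta^{-K(K+2)}=A^{O(\eps)}\delta D=o(D).\]
Since \eqref{eq:block} implies $\|q\mu\|\ll Q_0\max(T,1)A^{-k}$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:int}
If $\theta=k\in\Z$ and $X^{2/5-k}\le|\beta|\le X^\eps$, then
\[\sum_{n\sim X}e(\beta f(n))\ll X^{1-3\sigma}\qquad\text{and}\qquad
\sum_{n\sim X}\Lambda(n)e(\beta f(n))\ll X^{1-\sigma+\eps}.\]
\end{prop}

\begin{proof}
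Suppose that the first sum exceeds $X^{1-3\sigma}$ in modulus. We use Lemma \ref{lem:perturb} with $A=X$, $J=k+1$, $T=|\beta|X^\vartheta$ and $\delta=X^{-3\sigma}$, so that $D=X^{3/8}$. It gives $|\beta|\le X^{-5/8}$, and $\|q\alpha\beta\|\le X^{3/8-k}$ for some $q\le X^{3/32}$. As $|q\alpha\beta|<1/2$, we get $|\beta|\ll X^{3/8-k}$, a contradiction.

Suppose now that the second sum exceeds $X^{1-\sigma+\eps}$, and take $A,B,\delta,y_0,\cB,J$ from Lemma \ref{lem:bilinear}. In both cases $\delta\gg A^{-3\sigma}$. By \eqref{eq:J} and \eqref{eq:coeff}, Lemma \ref{lem:perturb} applies to each of the sums \eqref{eq:large}, with $T=|\beta|X^\vartheta|y-y_0|/B$. Put $\omega=\alpha\beta$ and $Q=\delta^{-k-2}$. We have $\sigma\le1/128$ and
\[D=X^{1/8},\ Q\le X^{1/32}\ \text{ in case (I)},\qquad D=X^{1/4},\ Q\le X^{1/16}\ \text{ in case (II)}.\]
The lemma provides integers $l_y$ and $1\le q_y\le Q$ with
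\begin{equation}\label{eq:approx}
|\omega|\ll\frac D{\delta X},\qquad|q_y\omega(y^k-y_0^k)-l_y|\le DA^{-k}\quad(y\in\cB).
\end{equation}
Let $W=|\omega|B^k$. If $QW<1/2$, then $l_y=0$. Since $|y^k-y_0^k|\gg\delta B^k$, it follows that $|\beta|X^k\ll D/\delta\le X^{1/3}$, a contradiction. So we may assume that $QW\ge1/2$.

Then $(\delta B)^k\gg\delta^{k+1}X/(QD)\ge X/D^2\ge X^{1/2}$. Hence some interval of length $O(1/\delta)$ contains $k+1$ elements $y_1,\dots,y_{k+1}$ of $\cB$. Lagrange interpolation and \eqref{eq:approx} give
\[\omega=\sum_{i=1}^{k+1}\frac{\omega(y_i^k-y_0^k)}{\prod_{j\ne i}(y_i-y_j)}=\frac lL+O(DA^{-k}),\qquad
L=\prod_iq_{y_i}\prod_{i<j}|y_i-y_j|\ll D^{3/2},\]
where $l\in\Z$ and all indices run from $1$ to $k+1$. Both $\omega$ and $DA^{-k}$ are $o(1/L)$, because $D^{5/2}\le X^{5/8}$ and $A^k\gg X^{1-4\sigma}$. Therefore $l=0$ and
\[W\ll D(B/A)^k.\]
Together with $QW\ge1/2$ this gives $(A/B)^k\ll X^{5/16}$, whence $B\gg X^{2/5}$. So we are in case (I), and $W\ll DX^{4k\sigma}\le X^{3/16}$.

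The numbers $\omega(y^k-y_0^k)$ with $y\in\cB$ are at mutual distance $\gg W/B\gg1/(QB)$, whereas $DA^{-k}=o(1/(QB))$. Thus the fractions $l_y/q_y$ are distinct. There are only $O(Q^2W)$ possible values for them, so $\delta B\ll Q^2W\ll X^{1/4}$. This contradicts $B\gg X^{2/5}$.
\end{proof}

\section{The case of a given pseudo-polynomial}\label{sec:all}

\begin{proof}[Proof of Theorem \ref{thm:all}]
For the primes we take weights proportional to $\log p$. Higher prime powers contribute $O(X^{1/2})$ to the sums in Propositions \ref{prop:nonint} and \ref{prop:int}. So Proposition \ref{prop:transfer} applies with $\tau=\sigma$ and $\kappa=2/5$. For $\cA=\N$ and $\theta\in\Z$ it applies with $\tau=3\sigma$ and $\kappa=2/5$. In both cases the asserted exponent $\eta$ satisfies
\[\theta\Bigl(1-\frac\eta\tau\Bigr)=\frac{\theta(2\theta+5)}{(\theta+3)^2}\ge\frac7{16}>\frac25+\frac3{128}\ge\kappa+\eta.\]
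Finally let $\cA=\N$, $\theta\notin\Z$ and $k=\lceil\theta\rceil$. By Lemma \ref{lem:der} with $J=k+1$ and $T=|\beta|X^\theta$, we may take $\tau=\kappa=1/(k(k+1))$. For $\eta=(k+1)^{-2}$ we have $1-\eta/\tau=1/(k+1)>\kappa+\eta$.
\end{proof}

For degrees near $1$ we follow Piatetski-Shapiro in passing to the inverse function, which we restrict to a progression supplied by Dirichlet's theorem.

\begin{proof}[Proof of Theorem \ref{thm:near}]
Put $M=N^{1-2/j}$ and $R=N^{\theta/j}$, so that $R^2M=o(N^\theta)$. Choose $1\le q\le RM$ with $\|q\xi\|\le1/(RM)$. Then $\|rq\xi\|\le1/M$ for all $r\sim R$. It suffices to show that one of these numbers $rq$ has the form $\fl{f(n)}$, since then $n\le N$.

Let $\varphi$ be the inverse function of $f$ and $\Delta=1/f'(N)\asymp N^{1-\theta}$. As $f'$ increases, $\varphi(rq+1)-\varphi(rq)\ge\Delta$. If no $rq$ has the required form, then no interval $[\varphi(rq),\varphi(rq)+\Delta)$ contains an integer. Lemma \ref{lem:baker}, applied to the midpoints of these intervals, gives
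\begin{equation}\label{eq:near}
\sum_{m\le\lceil2/\Delta\rceil}\Bigl|\sum_{r\sim R}e(m\varphi(rq))\Bigr|\gg R.
\end{equation}
As $x\to\infty$, the function $t\mapsto f(xt)/f(x)$ tends to $t^\theta$ with all derivatives, locally uniformly on $(0,\infty)$. Its inverse tends to $t^{1/\theta}$ in the same sense, so $|\varphi^{(i)}(y)|\asymp y^{1/\theta-i}$ for each $i$ and large $y$. We may therefore use Lemma \ref{lem:der} with $J=j+1$ and $T=m(Rq)^{1/\theta}\in[R^{1/\theta},R^j]$. It bounds the left side of \eqref{eq:near} by
\[O\bigl(R^{1+\eps}N^{\theta-1-\theta/(j^2(j+1))}\bigr)=o(R),\]
which is a contradiction.
\end{proof}

\section{The case of almost all degrees}\label{sec:ae}

We now prove Theorem \ref{thm:ae}. We cover the set of pairs $(\xi,c)$ for which the inequality has no solution by small rectangles, and project them to the $c$-axis. Projections of this kind were used for Weyl sums by Wooley \cite{W2} and by Chen and Shparlinski \cite{CS}. The absence of solutions forces large exponential sums on \emph{every} range $n\sim X$. We exploit this on diminishing ranges, an old device of Hardy and Littlewood and of Vinogradov (see \cite[Chapter 5]{Vau}), refining the rectangles once for each range. Only second and fourth moments are needed.

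Write $f_c(x)=\alpha x^c+g(x)$. Fix a large $C$, let $\eps$ be small in terms of $C$, and fix an interval
\[\cC=[c_1-\eps,c_1]\subset(\max(2,\deg g),C].\]
It suffices to treat almost all $c\in\cC$. Let $M$ be a large integer. We write $U\lessapprox V$ for $U\ll M^{O(\eps)}V$. The constant in the exponent depends only on $C$, while the other implied constants may depend on $\eps,\cC,\alpha,g$ and $\cA$. We always assume $M^{1/2}\le X\le M^{33}$, and we put
\[S_X(\beta,c)=\frac1{\#\{n\in\cA\colon n\sim X\}}\sum_{n\in\cA,\ n\sim X}e(\beta f_c(n)).\]

\begin{lem}\label{lem:var}
If $|\beta|\ge1/X$, then $\int_{\cC}|S_X(\beta,c)|^2\,dc\lessapprox1/X$.
\end{lem}

\begin{proof}
Let $n\ne n'$. The derivative of $\beta(f_c(n)-f_c(n'))$ with respect to $c$ is $\alpha\beta(n^c\log n-n'^{\,c}\log n')$. It is monotonic and has modulus $\gg|\beta|X|n-n'|$. So the corresponding integral is $O(1/|n-n'|)$, and we sum over $n$ and $n'$.
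\end{proof}

The next lemma expresses that $\xi$ and $c$ act on the phases in independent ways.

\begin{lem}\label{lem:count}
Let $c\in\cC$, $u(x)=f_c(x)/X^c$ and $v(x)=(x/X)^c\log x$. For $\Delta_1,\Delta_2\ge1/X$ the system
\[|u(n_1)+u(n_2)-u(n_3)-u(n_4)|\le\Delta_1,\qquad|v(n_1)+v(n_2)-v(n_3)-v(n_4)|\le\Delta_2\]
has $O(X^4\Delta_1\Delta_2\log^2X)$ solutions with $n_i\sim X$.
\end{lem}

\begin{proof}
Sort the points $(u(n_1)+u(n_2),v(n_1)+v(n_2))$ into the squares of a grid of mesh $1/X$. Each square has to be compared with $O(X^2\Delta_1\Delta_2)$ squares. By Cauchy's inequality it is therefore enough to consider $\Delta_1=\Delta_2=1/X$.

Put $t=x/X\in[1/4,2]$. Uniformly in $c\in\cC$, and together with two derivatives in $t$, we have
\[u=\alpha t^c+o(1/\log X),\qquad v-\alpha^{-1}u\log X=t^c\log t+o(1).\]
Hence $v=\psi(u)$ with $\psi'\ll\log X$ and $\psi''(u)=1/(c\alpha u)+o(1)\asymp1$. Write $u_i=u(n_i)$. For a solution, $u_4=u_1+u_2-u_3+O(1/X)$, and so
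\[|u_1-u_3||u_2-u_3|\asymp|\psi(u_1)+\psi(u_2)-\psi(u_3)-\psi(u_1+u_2-u_3)|\ll\frac{\log X}X.\]
Thus $|n_1-n_3||n_2-n_3|\ll X\log X$. This leaves $O(X^2\log^2X)$ triples $(n_1,n_2,n_3)$, each with $O(1)$ values of $n_4$.
\end{proof}

We use the double large sieve of Bombieri and Iwaniec in the following form, which is obtained from the cited bilinear inequality by duality.

\begin{lem}[{\cite[Lemma 2.4]{BI}}]\label{lem:sieve}
Let $\Omega\ge1$. Let $z_r\in[0,1]^2$ be points of which $O(1)$ lie in any square of side $1/\Omega$. For finitely many $\omega_n\in[-\Omega,\Omega]^2$ and $|b_n|\le1$,
\[\sum_r\Bigl|\sum_nb_ne(\omega_n\cdot z_r)\Bigr|^2\ll\Omega^2\,\#\{(n,n')\colon|\omega_n-\omega_{n'}|_\infty\le1\}.\]
\end{lem}

These tools allow us to carry out one refinement.

\begin{prop}\label{prop:step}
Let $1\le Y\le X$, $0<\rho\le1$, $R=X^{c_1}$ and $Y^2\le\rho R$. Let $\mathcal Q\subset\R\times\cC$ be a rectangle of width $\delta_1\asymp Y/(MR)$ and height $\delta_2\asymp Y/(\rho R)$. Cut both sides into $\asymp Y$ equal parts, and choose at most one point $(\xi_r,c_r)$ from each of the resulting rectangles. Let $1\le m\le M$ and $h\in\Z$ be such that $|m\xi+h|\asymp\rho\mu$ on $\mathcal Q$, where $0<\mu\le2M^\eps$. Then
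\[\sum_r|S_X(m\xi_r+h,c_r)|^2\lessapprox\frac{YM}m\qquad\text{and}\qquad
\sum_r|S_X(m\xi_r+h,c_r)|^4\lessapprox\frac M{m\mu}.\]
\end{prop}

\begin{proof}
We parametrize $\mathcal Q$ by $(\xi,c)=(\xi^*+\delta_1x,c^*+\delta_2y)$ with $z=(x,y)\in[0,1]^2$. Let $z_r$ correspond to $(\xi_r,c_r)$, and put $\Phi_n(z)=(m\xi+h)f_c(n)$. With $u$ and $v$ as in Lemma \ref{lem:count} for $c=c^*$, the gradient of $\Phi_n$ at the origin is
\[\omega_n=\bigl(m\delta_1X^{c^*}u(n),\ \alpha(m\xi^*+h)\delta_2X^{c^*}v(n)\bigr).\]
Both coordinates are $\lessapprox Y$ in modulus. On $[-1,2]^2$ we have $\partial_x^2\Phi_n=0$ and, for $j=1,2$,
\[|\partial_x\partial_y^j\Phi_n|\lessapprox M\delta_1\delta_2R\ll\frac{Y^2}{\rho R}\le1,\qquad
|\partial_y^{j+1}\Phi_n|\lessapprox\rho\,\delta_2^2R\ll\frac{Y^2}{\rho R}\le1.\]
Fix a smooth $\chi$ with support in $(-1,2)^2$ which equals $1$ on $[0,1]^2$. The function
\[a_n(z)=\chi(z)e(\Phi_n(z)-\omega_n\cdot z)\]
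has derivatives $\lessapprox1$ up to order three. Hence $|\widehat a_n(\zeta)|\lessapprox(1+|\zeta|)^{-3}$, uniformly in $n$. By Fourier inversion and Minkowski's inequality, it suffices to prove the two bounds with $S_X$ replaced by
\[L(z_r)=\frac1X\sum_{n\sim X}b_ne(\omega_n\cdot z_r),\qquad|b_n|\le1.\]

We apply Lemma \ref{lem:sieve} to $L$ and to $L^2$, with $Y\le\Omega\lessapprox Y$. The closeness of two frequencies leads to inequalities for $u$ and $v$ with bounds
\[\Delta_1\lessapprox\frac M{mY},\qquad\Delta_2\lessapprox\frac1{\mu Y},\]
and we may take $\Delta_1,\Delta_2\ge1/X$ because $Y\le X$. There are $O(X^2\Delta_1)$ pairs with $|u(n_1)-u(n_2)|\le\Delta_1$, so $\sum|L(z_r)|^2\lessapprox Y^2\Delta_1$. Lemma \ref{lem:count} gives $\sum|L(z_r)|^4\lessapprox Y^2\Delta_1\Delta_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ae}]
Call $(\xi,c)\in[0,1]\times\cC$ \emph{bad} if $\|\xi\fl{f_c(n)}\|\ge1/M$ for all $n\in\cA$ with $n\le M^{33}$ and $f_c(n)\ge1$. We shall show that
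\begin{equation}\label{eq:goal}
\operatorname{meas}\{c\in\cC\colon(\xi,c)\text{ is bad for some }\xi\}\lessapprox M^{-1/20}.
\end{equation}
For small $\eps$ this bound is summable over $M=2^l$, and the theorem then follows from the Borel--Cantelli lemma.

\medskip\noindent\emph{Step 1. Choice of the scales.} Put $s=\fl{2.7c_1-3/4}$ and
\[t_i=29.9\,c_1(1-1/c_1)^{s-i},\qquad T_i=M^{t_i}\qquad(0\le i\le s).\]
For $1\le i\le s$ let $Y_i=T_i/T_{i-1}=T_i^{1/c_1}$. We claim that
\begin{equation}\label{eq:num}
4t_0+8s+6\le29.64\,c_1\le t_s-\tfrac12.
\end{equation}
Write $s=2.7c_1-\tau$ with $3/4\le\tau<7/4$. From $(1-1/c_1)^{c_1-1/2}\le e^{-1}$ and $119.6\,e^{-2.7}<8.04$ we obtain
\[4t_0\le8.04\,c_1(1-1/c_1)^{1.35-\tau}\le8.04\,c_1+16.08\max(\tau-1.35,0),\]
where we used $c_1\ge2$. The last term is at most $8\tau-6$, and $8s+6=21.6c_1-(8\tau-6)$. This proves \eqref{eq:num}. We also note that $t_0/c_1\ge29.9\cdot4^{-2.7}>1/2$.

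For each power of two $b$ with $M^{-3.1c_1}\le b\le1/2$ we define the ranges
\[X_i=X_i(b)=(T_i/b)^{1/c_1}\qquad(1\le i\le s).\]
They lie in $[M^{1/2},M^{33}]$ and satisfy
\begin{equation}\label{eq:Y}
Y_i\le X_i,\qquad Y_i^2\le T_i=bX_i^{c_1}.
\end{equation}

\medskip\noindent\emph{Step 2. Two exceptional sets.} Let $Z=M^{3.05}$. We discard those $c$ for which some $q\le4M$ divides none of the $\fl{f_c(n)}$ with $n\in\cA$, $n\sim Z$. By Lemmas \ref{lem:floor}(2) and \ref{lem:var} and Cauchy's inequality, their measure is $\lessapprox\sum_{q\le4M}q^2/Z\ll M^{-1/20}$. We also discard those $c$ for which
\[\sum_{0<|h|\le M^\eps}|S_{X_i(b)}(h,c)|\ge\frac1{21}\]
for one of the $O(\log M)$ pairs $(i,b)$. By Lemma \ref{lem:var} their measure is $\lessapprox M^{-1/2}$.

\medskip\noindent\emph{Step 3. Two types of frequencies.} Let $(\xi,c)$ be bad, with $c$ not discarded, and write $\xi$ as in \eqref{eq:dir}. Taking $n\sim Z$ in $\cA$ with $q\mid\fl{f_c(n)}$, we see that $1/M\ll|\lambda|Z^{c_1}$. Hence the power of two $b$ with $M|\lambda|\le b<2M|\lambda|$ satisfies $M^{-3.1c_1}\le b\le1/(2q)$. For one choice of the sign, $\xi$ lies in
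\[I=\Bigl\{\frac aq+\lambda\colon\frac b{2M}\le\pm\lambda\le\frac bM\Bigr\}.\]
There are $O(M^2\log M)$ such intervals. We fix one of them, and with it the ranges $X_i$. With $j=ma+hq$, let
\[\cF_1=\{(m,h)\colon1\le m\le M,\ 0<|j|\le2qM^\eps\},\qquad
\cF_2=\{(m,h)\colon1\le m\le M,\ j=0\}.\]
By \eqref{eq:freq} we have, throughout $I$,
\begin{equation}\label{eq:types}
|m\xi+h|\asymp|j|/q\ \text{ on }\cF_1,\qquad|m\xi+h|\asymp bm/M\ \text{ on }\cF_2.
\end{equation}
By Lemma \ref{lem:floor}(1) and Step 2 there are $k_1,\dots,k_s\in\{1,2\}$ such that
\begin{equation}\label{eq:pattern}
\sum_{(m,h)\in\cF_{k_i}}|S_{X_i}(m\xi+h,c)|\ge\frac1{21}\qquad(1\le i\le s).
\end{equation}
We fix one of the $2^s$ sequences $(k_i)$, and denote by $\mathcal E$ the set of all points of $I\times\cC$ which satisfy \eqref{eq:pattern}.

\medskip\noindent\emph{Step 4. Two coverings of $\mathcal E$.} By \eqref{eq:types} the two types of frequencies vary with $c$ on different scales. We therefore use two systems of rectangles, indexed by $\rho\in\{1,b\}$. Let $N_i$ be the power of two with $T_i/2<N_i\le T_i$. The \emph{cells of level $i$} arise from cutting $I$ into $N_i$ equal parts and $\cC$ into $\rho N_i/b$ equal parts. By \eqref{eq:Y}, a cell $\mathcal Q$ of level $i-1$ and its subcells of level $i$ are as in Proposition \ref{prop:step}, with $X=X_i$ and $Y=Y_i$. We claim that the number $P$ of these subcells which meet $\mathcal E$ is $\lessapprox$ the corresponding entry of the table
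\begin{equation}\label{eq:table}
\begin{array}{c|cc}
&k_i=1&k_i=2\\\hline
\rho=1&M^4&M^2Y_i\\
\rho=b&Y_i^2&M^4
\end{array}
\end{equation}

The entry $Y_i^2$ is trivial. For the others we choose a point of $\mathcal E$ in each of the $P$ subcells. We take the $\ell^4$ or $\ell^2$ norm of \eqref{eq:pattern} over these points, and apply Minkowski's inequality and Proposition \ref{prop:step}.
\begin{itemize}
\item Let $\rho=1$ and $k_i=1$, so that $\mu=|j|/q$. In $\cF_1$ each $m$ occurs $O(M^\eps)$ times. Each $j$ occurs at most $M/q+1\le5M/q$ times, because $(a,q)=1$. Hence
\[P^{1/4}\lessapprox\sum_{\cF_1}\Bigl(\frac{Mq}{m|j|}\Bigr)^{1/4}
\le\sum_{\cF_1}\Bigl(\frac Mm\Bigr)^{1/2}+\sum_{\cF_1}\Bigl(\frac q{|j|}\Bigr)^{1/2}\lessapprox M.\]
\item Let $\rho=1$ and $k_i=2$, so that $\mu=bm/M$. Then $P^{1/2}\lessapprox\sum_{m\le M}(Y_iM/m)^{1/2}\ll MY_i^{1/2}$.
\item Let $\rho=b$ and $k_i=2$, so that $\mu=m/M$. Then $P^{1/4}\lessapprox\sum_{m\le M}(M/m)^{1/2}\ll M$.
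\end{itemize}
This proves the claim.

\medskip\noindent\emph{Step 5. Projection.} There are $O(\rho T_0^2/b)$ cells of level $0$, and the cells of level $s$ have height $O(b/(\rho T_s))$. So the measure $\mathfrak m$ of the projection of $\mathcal E$ to $\cC$ is $\lessapprox T_0^2/T_s$ times the product over $i$ of the entries in either row of \eqref{eq:table}. For $k=1,2$ put $\Pi_k=\prod_{i\colon k_i=k}Y_iM^{-2}$. Since $\prod_iY_i=T_s/T_0$, the two rows give
\[\mathfrak m\lessapprox T_s\Pi_1^{-2}\Pi_2^{-1}\qquad\text{and}\qquad\mathfrak m\lessapprox T_s\Pi_2^{-2}.\]
We take the geometric mean with weights $2/3$ and $1/3$. As $\Pi_1\Pi_2=T_s/(T_0M^{2s})$, the result does not depend on the sequence $(k_i)$:
\[\mathfrak m\lessapprox T_s(\Pi_1\Pi_2)^{-4/3}=M^{(4t_0+8s-t_s)/3}\le M^{-2-1/6},\]
by \eqref{eq:num}. Summing over the sequences $(k_i)$ and the $O(M^2\log M)$ intervals $I$, and adding the two sets of Step 2, we obtain \eqref{eq:goal}.
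\end{proof}

\section*{Final remarks}

It is natural to expect that every $\eta<1$ is admissible for every pseudo-polynomial, over the integers as well as over the primes. We have neither proved nor disproved this. Theorem \ref{thm:near} confirms it only in the limit $\theta\to1$, and only over the integers. Theorem \ref{thm:ae} gives the expected order of magnitude of the exponent, but only outside a null set of degrees, and its proof does not identify any particular $c$ outside this set. It would be interesting to know whether, for every large non-integral $c$, the sequence $\fl{n^c}$ has an admissible exponent of larger order than $c^{-2}$.

\end{document}
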